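# The sharp cost of sampling in personalised versus posted pricing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller sees $n$ samples from an unknown $\lambda$-regular distribution and posts one price. Let $Q_{n,\lambda}$ be the largest fraction of the mean valuation that she can guarantee. For $0<\lambda<1$, Kleer, van Leeuwaarden and Noordenbos showed that $Q_{n,\lambda}=(1-\lambda)^{1/\lambda}-\Theta(1/n)$, with upper and lower constants that differ by a factor of several hundred or more. We close this gap:
$$Q_{n,\lambda}=(1-\lambda)^{1/\lambda}\Big(1-\frac{(1-\lambda)(1+2\lambda)}{2n}\Big)+O_\lambda(n^{-2}).$$
An explicit deterministic rule attains this expansion, while neither the sample mean nor any order statistic does. We also determine the exact guarantee of the sample mean, and prove that randomisation strictly helps with one sample.

## 1. Previous and new results

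Fix $\lambda\in(0,1)$ and write
$$q=(1-\lambda)^{1/\lambda},\qquad \mu=\frac1{1-\lambda},\qquad s=1+2\lambda,\qquad k=\frac{1-\lambda}2 .$$
Let $X$ have the generalised Pareto survival function $\bar G(x)=(1+\lambda x_+)^{-1/\lambda}$. A continuous distribution $F$ on $[0,\infty)$ is *$\lambda$-regular* if $S=1-F$ equals $\bar G\circ H$ for a convex nondecreasing $H:[0,\infty)\to[0,\infty]$ with $H(0)=0$. This is the usual condition that $F'/S^{1+\lambda}$ be nondecreasing [SS, Lemma 1].

A rule $\pi$ maps i.i.d. samples $V_1,\dots,V_n\sim F$ to a possibly random price. With $V\sim F$ and $\mathrm{Rev}(p)=pS(p)$, set
$$T(\pi,F)=\frac{\mathbb E\,\mathrm{Rev}(\pi(V_1,\dots,V_n))}{\mathbb EV},\qquad Q_{n,\lambda}=\sup_\pi\inf_F T(\pi,F),$$
where $F$ ranges over $\lambda$-regular distributions. We call $\inf_FT(\pi,F)$ the *guarantee* of $\pi$. A seller who knows $F$ can guarantee exactly $q$ [CR].

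### Previous results

To my knowledge, the best known results are those of Kleer, van Leeuwaarden and Noordenbos [KLN]. For $\lambda=0$ they prove $Q_{n,0}=(n/(n+1))^{n+1}$. For $0<\lambda<1$ they prove the following.

* Posting the $r$-th smallest sample has ratio
$$L(n,r)=\frac{1-\lambda}{\lambda}\Big(\prod_{i=n-r+1}^n\frac{i}{i+1-\lambda}-\frac{n-r+1}{n+1}\Big)$$
when $V=X$. The best guarantee of an order statistic is (their Theorem 3 and Appendix E)
$$L_{n,\lambda}=\max_rL(n,r)=q-\frac{k(1-q)}n+O(n^{-2}).\tag{1}$$
* For every $n$ (their Theorem 4, rewritten),
$$Q_{n,\lambda}\le q-\frac{q(1-\lambda)}{384\,n}(1+\lambda/4)^{-2-1/\lambda}.\tag{2}$$
They also give a sharper numerical bound for $n=1$.
* For $n=1$, the best deterministic guarantee is $(1-\lambda)/(4-2\lambda)$, under a mild regularity condition on the rule.

They ask whether randomisation helps for $n=1$, and where the boundary lies between mean pricing and order-statistic pricing. They also conjecture that the sample mean is asymptotically optimal.

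### New results

**Theorem 1 (main theorem).** Let $0<\lambda<1$.

(a) For every $n\ge1$,
$$Q_{n,\lambda}\le q\Big(1-\frac{(1-\lambda)(1+2\lambda)}{2(n+3)}\Big).$$

(b) There is $C_\lambda<\infty$ such that, for every $n\ge8$, the deterministic rule of Section 4 has guarantee at least
$$q\Big(1-\frac{(1-\lambda)(1+2\lambda)}{2n}\Big)-\frac{C_\lambda}{n^2}.$$

In particular, $n(q-Q_{n,\lambda})\to kqs$.

| $\lambda$ | range for this constant from [KLN] | true value |
|---|---|---|
| 1/4 | [0.0004, 0.257] | 0.1779… |
| 1/2 | [0.0002, 0.188] | 1/8 |
| 3/4 | [0.00005, 0.106] | 0.0492… |

The loss in (a) is at least 48 times the loss in (2), for every $n$. The constant $kqs$ is always strictly smaller than the constant $k(1-q)$ in (1), because
$$q(1+s)\le2(1+\lambda)e^{-1-\lambda/2}\le4e^{-3/2}<1.$$

**Theorem 2 (the sample mean).** For every $n$, the sample mean has guarantee exactly $M_{n,\lambda}=\mathbb E[\bar X\bar G(\bar X)]/\mu$, where $\bar X$ is the average of $n$ independent copies of $X$. As $n\to\infty$,
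$$q-M_{n,\lambda}=\begin{cases}\dfrac{kq+o(1)}{(1-2\lambda)n},&\lambda<1/2,\\[2mm] \Theta(n^{-1}\log n),&\lambda=1/2,\\ \Theta(n^{1-1/\lambda}),&\lambda>1/2.\end{cases}$$
Let $\lambda_c\approx0.275$ be the unique root in $(0,1/2)$ of $2(1-\lambda)^{1+1/\lambda}=1-2\lambda$. For all large $n$, we have $M_{n,\lambda}>L_{n,\lambda}$ if $\lambda<\lambda_c$, and $M_{n,\lambda}<L_{n,\lambda}$ if $\lambda>\lambda_c$.

So the sample mean achieves the optimal rate exactly when $\lambda<1/2$, and it never achieves the optimal constant.

**Theorem 3 (every sample size).** For every $n\ge1$ and $0<\lambda<1$,
$$Q_{n,\lambda}>\max\{L_{n,\lambda},M_{n,\lambda}\}.$$
In particular $Q_{1,\lambda}>(1-\lambda)/(4-2\lambda)$. Moreover $Q_{1,\lambda}/q\to1$ as $\lambda\uparrow1$, so in this limit randomisation doubles the single-sample guarantee.

We do not compute $C_\lambda$, and the exact value of $Q_{n,\lambda}$ at fixed $n$ remains open.

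## 2. Preliminaries

Write $G=1-\bar G$ and $g=G'=\bar G^{1+\lambda}$ on $[0,\infty)$. Then $\mathbb EX=\mu$, $\bar G(\mu)=q$ and $g(\mu)=q/\mu$. The Pareto revenue $R(x)=x\bar G(x)$ satisfies
$$R'(x)=(1-x/\mu)g(x),\qquad R(\mu t)=q\mu f(t),\qquad f(t):=t(1-\lambda+\lambda t)^{-1/\lambda}.$$
The function $f$ has its unique maximum at $1$, and $f(1+z)=1-kz^2+O(z^3)$.

Let $\phi$ be the inverse of $H$ on $(0,\infty)$, extended continuously to $0$. It is nonnegative, concave and strictly increasing, and $S(\phi(x))=\bar G(x)$. We realise the samples as $V_i=\phi(X_i)$, where the $X_i$ are independent copies of $X$.

The score of the Pareto scale family is
$$\ell(X)=\frac{X-1}{1+\lambda X}=\frac{1-(1+\lambda)\bar G(X)^\lambda}{\lambda}.$$
Since $\bar G(X)$ is uniform on $(0,1)$,
$$\mathbb E\ell(X)=0,\qquad \mathbb E\ell(X)^2=1/s.\tag{3}$$

## 3. Proof of Theorem 1(a)

We use the integration by parts behind the van Trees inequality [GL], with a test function fitted to the revenue curve. For $t\ge0$ put
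$$\beta=\frac{1+\lambda}3,\qquad c=1-2\beta,\qquad \psi(t)=\frac{t-1}{1-\beta+\beta t},\qquad \chi=\frac{\psi}{\sqrt{1+k\psi^2}}.$$

**Two pointwise inequalities.** We have
$$(-\log f)'=\frac{(1-\lambda)(t-1)}{t(1-\lambda+\lambda t)},\qquad (k\psi^2)'=\frac{(1-\lambda)(t-1)}{(1-\beta+\beta t)^3}.$$
The AM–GM inequality for $1$, $t$ and $1-\lambda+\lambda t$ shows that the second denominator is at least the first. Both functions vanish at $t=1$, so $-\log f\ge k\psi^2$. Hence
$$f\le\frac1{1+k\psi^2}=1-k\chi^2.\tag{4}$$

Direct computation gives $t\psi'=1+c\psi-\frac{1-c^2}4\psi^2$. With $y=(1-k\chi^2)^{1/2}$, it follows that
$$t\chi'=y^3t\psi'=y^3+c\chi y^2-\tfrac{1-c^2}4\chi^2y.$$
Using $y^3\ge1-\frac32k\chi^2$, $\sqrt k|\chi|\le1$ and $y\le1$, we obtain
$$t\chi'\ge1+c\chi-d\chi^2,\qquad d=\tfrac32k+|c|\sqrt k+\tfrac{1-c^2}4.\tag{5}$$

We also need
$$s(c^2+2d)\le3.\tag{6}$$
Put $u=1-2\lambda\in(-1,1)$ and use $2|c|\sqrt k\le k/2+2c^2$. The left side of (6) is then at most
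$$(2-u)\big(\tfrac{11}8+\tfrac78u+\tfrac5{18}u^2\big)=\tfrac{11}4+\tfrac38u-\tfrac{23+20u}{72}u^2 .$$
This is at most $11/4$ for $u\le0$. For $u\ge0$ it is at most $\frac{11}4+\frac38u-\frac14u^2\le\frac{11}4+\frac9{64}$. This proves (6).

**Averaging over the scale.** Draw $\theta\sim N(0,\tau^2)$ and let $V_i=e^\theta X_i$. Let $p$ be the price posted by an arbitrary rule, and put $t=p/(\mu e^\theta)$. By (4), the guarantee of the rule is at most
$$q\,\mathbb Ef(t)\le q(1-kz),\qquad z:=\mathbb E\chi(t)^2.$$

The $\theta$-derivative of the joint log-density of $(\theta,V_1,\dots,V_n)$ is $\Sigma=-\theta/\tau^2+\sum_i\ell(X_i)$. By (3), $\mathbb E\Sigma=0$ and $\mathbb E\Sigma^2=\tau^{-2}+n/s$.

Given the samples, the law of $p$ does not depend on $\theta$. Also $\chi$ and $t\chi'$ are bounded. Integrating by parts in $\theta$, with the samples and $p$ fixed, therefore gives $\mathbb E[t\chi'(t)]=\mathbb E[\chi(t)\Sigma]$. With $B=\tau^{-2}+n/s+c^2$, inequality (5) and Cauchy–Schwarz yield
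$$1-dz\le\mathbb E[\chi(t)(\Sigma-c)]\le\sqrt{zB}\le\frac{1+zB}2 .$$
Thus $z\ge1/(B+2d)\ge s/(n+3+s\tau^{-2})$ by (6). Letting $\tau\to\infty$ finishes the proof. ∎

## 4. Proof of Theorem 1(b)

### 4.1 The rule

Let $V_{(1)}\le\dots\le V_{(n)}$ be the ordered samples. Put
$$N(v)=\#\{i:V_i\ge v\},\quad \hat S=N/n,\quad u_j=\frac{j-1}n,\quad m=\lceil n^{9/10}\rceil,\quad \varepsilon=n^{-1/3}.$$
Define
$$\hat\sigma=(1+\lambda)\int_0^\infty\hat S(v)^{s}\,\mathbf 1\{N(v)\ge8\}\,dv,\qquad A(K)=\max_{1\le j\le m}\big(V_{(j)}-Ku_j\big),$$
$$p_0=\mu\big(\hat\sigma-s\,A(1.03\,\hat\sigma)\big)_+ .$$
Let $p_1$ be the smallest maximiser of $p(\hat S(p)-\varepsilon)$ over $p\ge0$. It is one of the samples.

> **Rule.** Post $\hat p=p_1$ if $p_1(\hat S(p_1)-\varepsilon)>p_0(\hat S(p_0)+\varepsilon)$. Otherwise post $\hat p=p_0$.

The rule is scale-equivariant, and takes $O(n)$ operations after sorting.

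Here is the idea. The statistic $\hat\sigma$ is an efficient linear combination of order statistics for the Pareto scale, in the sense of [CGJ]. But posting $\mu\hat\sigma$ fails. When $V=a+X$ with $a>0$, that price tends to $\mu(1+(1+\lambda)a)>a+\mu$, and its limiting ratio is below $q$.

The statistic $A$ estimates the shift $a$, and is only of order $1/n$ when there is no shift. It moves the price towards $\mu(1-\lambda a)$, the monopoly price for small $a$.

Finally, $p_1$ handles distributions far from Pareto. It is a pessimistic empirical price in the spirit of [GHZ].

**Conventions.** In this section $C$ denotes constants depending only on $\lambda$. All $O(\cdot)$ and $o(\cdot)$ terms are uniform in $F$. We may assume that $n$ exceeds a threshold depending on $\lambda$, by enlarging $C_\lambda$. We write $\|\cdot\|_r$ for the $L^r$ norm.

### 4.2 Reduction to nearly Pareto distributions

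Rescale $V$ so that $\phi$ has a supporting line of slope one at $\mu$. Then
$$\phi(x)=a+x-h(x),$$
where $a\ge0$, and $h\ge0$ is convex with $h(\mu)=0$. Put $J=\mathbb Eh(X)$ and $S_a(v)=\bar G(v-a)$. Then
$$\mathbb EV=\mu+a-J,\qquad S\le S_a,\qquad\int_0^\infty(S_a-S)=J.\tag{7}$$
Since $h$ is nonincreasing on $[0,\mu]$,
$$h(x)\le J/G(x)\qquad(0<x\le\mu).\tag{8}$$

By the Dvoretzky–Kiefer–Wolfowitz inequality [M], $\sup|\hat S-S|\le\varepsilon$ except with probability at most $2e^{-2n\varepsilon^2}$. On this event, checking the two cases of the rule gives
$$\mathrm{Rev}(\hat p)\ge\mathrm{Rev}(p_0),\qquad \mathrm{Rev}(\hat p)\ge\mathrm{Rev}(p)-2\varepsilon(p+p_0)\quad\text{for all }p\ge0.$$
Markov's inequality gives $\mathrm{Rev}\le\mathbb EV$, and in particular $\phi(\mu)\le\mathbb EV/q$. Since $A\ge0$, the price $p_0$ is at most $\mu(1+\lambda)$ times the sample mean. Consequently
$$\mathbb E\,\mathrm{Rev}(\hat p)\ge\mathbb E\,\mathrm{Rev}(p_0)-Cn^{-2}\,\mathbb EV,\tag{9}$$
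$$\mathbb E\,\mathrm{Rev}(\hat p)\ge\phi(x)\bar G(x)-C\varepsilon\,\mathbb EV\qquad(0<x\le\mu).\tag{10}$$

If $T(\hat p,F)\ge q$ there is nothing to prove. Otherwise (10) gives $\phi(x)\bar G(x)\le(q+C\varepsilon)(\mu+a-J)$ for $0<x\le\mu$.

Taking $x=\mu$ yields $J\le C\varepsilon(1+a)$. For $x=\mu-\sqrt\varepsilon$, convexity of $\bar G$ on $[0,\infty)$, the identity $R'(\mu)=0$ and (8) give
$$\phi(x)\bar G(x)\ge q(\mu+a)+a\,g(\mu)\sqrt\varepsilon-C\varepsilon-CJ.$$
Hence $a\le C\sqrt\varepsilon(1+a)$. We may therefore assume from now on that
$$a\le Cn^{-1/6},\qquad J\le Cn^{-1/3}.\tag{11}$$
Write $w=a+J+1/n$, so that $w=o(1)$. By (9) it suffices to analyse $p_0$.

**Lemma 4.** There are constants $c_3$ and $C$, depending only on $\lambda$, such that for all real $z$,
$$q^{-1}\,\mathrm{Rev}\big((a+\mu+\mu z)_+\big)\ge\mu+a-az-\tfrac12z^2+c_3z^3-Cz^4-CJ|z|.$$

*Proof.* The function $D(x)=H(a+x)-x$ is convex and nonnegative on $[0,\infty)$, and $D(\mu)=0$. Restricting the integral in (7) to $v-a\in[\mu-1,\mu-\frac12]$ or to $v-a\in[\mu+\frac12,\mu+1]$ gives
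$$J\ge\tfrac12g(\mu+2)\min\{1,D(\mu\pm\tfrac12)\}.$$
As $J=o(1)$, we get $D(\mu\pm\frac12)\le CJ$. By convexity, $D(x)\le CJ|x-\mu|$ for $|x-\mu|\le\frac12$. For such $x=\mu(1+z)$,
$$\mathrm{Rev}(a+x)=(a+x)\bar G(x+D(x))\ge q\mu f(1+z)+a\bar G(x)-CJ|z|.$$
Now use the tangent bound $\bar G(x)\ge q(1-z)$, Taylor's theorem for $f$, and $\mu k=\frac12$. For $|z|>1/(2\mu)$, the claimed lower bound is negative once $C$ is large enough. ∎

### 4.3 The scale statistic

**Lemma 5.** We can write $\hat\sigma=\sigma+\xi+\rho$, where $\sigma=1+(1+\lambda)a+O(J)$ is deterministic and $\xi=\frac1n\sum_i(\iota(V_i)-\mathbb E\iota(V))$ for a function $0\le\iota\le C$. Moreover,
$$\mathbb E\xi^2\le\frac{s+CJ}n,\qquad\|\rho\|_4\le\frac Cn,\qquad|\mathbb E\xi\rho|\le\frac C{n^2}.$$

Since $\iota$ is bounded, we also have $|\mathbb E\xi^3|+\mathbb E\xi^4\le Cn^{-2}$.

*Proof.* Take
$$\sigma=(1+\lambda)\int_0^\infty S^s,\qquad\iota(v)=(1+\lambda)s\int_0^vS^{s-1}.$$
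The estimate for $\sigma$ follows from (7) and $\int_0^\infty S_a^s=a+1/(1+\lambda)$. The function $\iota$ is bounded because
$$\int_0^\infty S^{s-1}\le a+1/\lambda\le C.\tag{12}$$
Next,
$$\operatorname{Var}\iota(V)=(1+\lambda)^2s^2\Big[2\iint_{0<u<v}S(u)^{s-1}S(v)^s\,du\,dv-\Big(\int_0^\infty S^s\Big)^2\Big].$$
Replacing $S$ by $S_a$ can only increase the double integral, and changes the square by $O(J)$. When $S=S_a$, we have $\iota(a+X)=s\,\ell(X)+\text{const}$, which has variance $s$ by (3). This proves the bound on $\mathbb E\xi^2$.

For the remainder, fix $v$ and write $N=N(v)$, a binomial variable with mean $\nu=nS(v)$. Then
$$\rho=(1+\lambda)n^{-s}\int_0^\infty Y_v\,dv,\qquad Y_v=N^s\mathbf 1\{N\ge8\}-\nu^s-s\nu^{s-1}(N-\nu).$$
We claim that
$$\|Y_v\|_4+|\mathbb E(N-\nu)Y_v|\le C\nu^{s-1}.\tag{13}$$
Recall that $1<s<3$.

*Case $\nu\le1$.* The bound $\mathbb P(N=j)\le\nu^j/j!$ gives $\|N^s\mathbf 1\{N\ge8\}\|_4\le C\nu^2\le C\nu^{s-1}$. Also $\|N-\nu\|_4\le C$. This bounds $\|Y_v\|_4$, and Cauchy–Schwarz bounds the other term in (13).

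*Case $\nu>1$.* For all $x\ge-1$ we have $|(1+x)^s-1-sx-\binom s2x^2|\le C|x|^3$. Hence
$$Y_v=\tbinom s2\nu^{s-2}(N-\nu)^2+O(\nu^{s-3}|N-\nu|^3)+O(\mathbf 1\{N<8\}).$$
Now (13) follows from the binomial estimates $\|N-\nu\|_{12}\le C\sqrt\nu$, $|\mathbb E(N-\nu)^3|\le\nu$ and $\nu\,\mathbb P(N<8)\le C$.

Minkowski's inequality, (12) and (13) give $\|\rho\|_4\le C/n$. If $S(v)\in\{0,1\}$, then $Y_v=0$ almost surely. Otherwise $\mathbb E[\xi\mid N]=\gamma_v(N-\nu)/n$, where
$$\gamma_v=\mathbb E[\iota(V)\mid V\ge v]-\mathbb E[\iota(V)\mid V<v]$$
is bounded. So (12) and (13) also give $|\mathbb E\xi\rho|\le Cn^{-2}$. ∎

### 4.4 The shift statistic

Let $\tilde K$ be the point of $[1.02,1.04]$ nearest to $1.03\hat\sigma$, and put $\tilde A=A(\tilde K)$. Since $\sigma=1+o(1)$, Lemma 5 and Markov's inequality for fourth moments give
$$\mathbb P(\tilde K\ne1.03\hat\sigma)\le Cn^{-2}.\tag{14}$$

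**Lemma 6.** We have
$$\|\tilde A\|_4\le Cw,\qquad\|a-\tilde A\|_2\le\sqrt{J/5}+\frac Cn,\qquad|\mathbb E\xi\tilde A|\le C\Big(\frac wn+\frac{w^2}{\sqrt n}\Big).$$

*Proof.* **Step 1: the low order statistics.** Let
$$Z=\max_{j\le m}\big(|X_{(j)}-u_j|-0.01u_j\big)\ge0.$$
We show that $\|Z\|_4\le C/n$.

The variable $U_j=G(X_{(j)})$ has law $\mathrm{Beta}(j,n+1-j)$. For $j\le m$ and large $n$, standard beta moment bounds give $\|U_j-u_j\|_{24}\le C\sqrt j/n$ and $\|(1-U_j)^{-2}\|_{24}\le C$. Put $x_j=G^{-1}(u_j)$. Since $(G^{-1})'(u)\le(1-u)^{-2}$, the mean value theorem and Hölder's inequality give
$$\|X_{(j)}-x_j\|_{12}\le C\sqrt j/n.$$
Also $|x_j-u_j|\le0.005u_j$, because $u_m\to0$. Therefore
$$\mathbb EZ^4\le\mathbb EX_{(1)}^4+\sum_{j=2}^m\frac{\mathbb E|X_{(j)}-x_j|^{12}}{(0.005u_j)^8}\le\frac C{n^4}\sum_{j\ge1}j^{-2}.$$

**Step 2: pathwise bounds.** For $K\in[1.02,1.04]$ and $j\le m$, the identity $V_{(j)}=a+X_{(j)}-h(X_{(j)})$ gives
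$$0.01u_j-Z\le a-(V_{(j)}-Ku_j)\le h(X_{(j)})+0.05u_j+Z.\tag{15}$$
As $A(K)\ge V_{(1)}\ge0$, it follows that
$$0\le A(K)\le a+Z,\qquad u_j\le100(a+Z)\ \text{ for every maximising index }j.\tag{16}$$
This proves the first assertion.

**Step 3: accuracy.** Take $j=3+\lfloor n\sqrt{20J}\rfloor$. By (11), $j=O(n^{5/6})$, so $j\le m$. We claim that
$$|a-\tilde A|\le J/U_j+0.05u_j+Z.$$
We always have $a-\tilde A\ge-Z$. If $X_{(j)}\le\mu$, the upper bound follows from (8) and (15). If $X_{(j)}>\mu$, then for large $n$ we have $Z\ge\frac12\ge a\ge a-\tilde A$. This proves the claim.

Since $\mathbb EU_j^{-2}=\frac{n(n-1)}{(j-1)(j-2)}\le\frac{n^2}{(j-2)^2}$, we conclude that
$$\|a-\tilde A\|_2\le\frac{nJ}{j-2}+\frac{j-1}{20n}+\frac Cn\le2\sqrt{J/20}+\frac Cn.$$
This is the second assertion.

**Step 4: covariance.** Put $A_0=A(1.03)$. By (16), $|\tilde A-A_0|\le C(a+Z)|\hat\sigma-1|$. Hölder's inequality and Lemma 5 give
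$$\mathbb E|\xi(\tilde A-A_0)|\le Cn^{-1/2}\,w\,(w+n^{-1/2}).$$
It remains to show that $|\mathbb E\xi A_0|\le Cw/n$.

Let $A_0'$ be the value of $A_0$ after $V_1$ is replaced by an independent copy $V_1'$. Since $A_0$ is symmetric in the samples and $(A_0,A_0')$ is exchangeable,
$$|\mathbb E\xi A_0|=|\mathbb E[\iota(V_1)(A_0-A_0')]|\le C\,\mathbb E(A_0-A_0')_+.$$
Let $j^*$ be the smallest maximising index for $A_0$.

Suppose first that $j^*<m$. The new $(j^*+1)$-th order statistic is at least $V_{(j^*)}$, so $A_0-A_0'\le1.03/n$. If $V_1'\ge V_{(j^*)}$, then the $j^*$-th order statistic does not decrease, so $A_0'\ge A_0$. Given the original samples, the event $V_1'<V_{(j^*)}$ has probability
$$G(X_{(j^*)})\le X_{(j^*)}\le1.01u_{j^*}+Z\le C(a+Z).$$
So this case contributes at most $Cw/n$ to $\mathbb E(A_0-A_0')_+$.

If $j^*=m$, then (11) and (16) force $Z\ge n^{-1/10}/200$. This has probability $O(n^{-3.6})$. By Hölder's inequality, this case contributes at most $C\|a+Z\|_4\,n^{-2.7}\le Cw/n$. ∎

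### 4.5 Completing the proof

Define $z$ by $\mu(\hat\sigma-s\tilde A)=a+\mu+\mu z$. By (14), $p_0=(a+\mu+\mu z)_+$ except with probability $O(n^{-2})$. By Lemma 5,
$$z=\xi+\Delta,\qquad\Delta=-a+s(a-\tilde A)+\rho+O(J),$$
where the $O(J)$ term is deterministic. Lemmas 5 and 6 give
$$\|\Delta\|_4\le Cw,\qquad|\mathbb E\xi\Delta|\le Cw/n+o(w^2).$$
They also give $\|\Delta+a\|_2\le s\sqrt{J/5}+CJ+C/n$. As $s^2/5<1.8$ and $J=o(1)$,
$$\mathbb E(\Delta+a)^2\le1.9J+Cn^{-2}.$$
Expanding powers of $\xi+\Delta$ and using Hölder's inequality, we get
$$|\mathbb Ez^3|+\mathbb Ez^4\le Cw/n+o(w^2),\qquad J\,\mathbb E|z|=o(J).$$
Finally, since $\mathbb E\xi=0$,
$$\mathbb E\big[-az-\tfrac12z^2\big]=-\tfrac12\mathbb E\xi^2-\mathbb E\xi\Delta+\tfrac12a^2-\tfrac12\mathbb E(\Delta+a)^2.$$

Insert these estimates into Lemma 4. Use $\mu+a=\mathbb EV+J$ and $\frac s{2n}=\frac{ks}n\mathbb EV+O(w/n)$. The result is
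$$q^{-1}\,\mathbb E\,\mathrm{Rev}(p_0)-\Big(1-\frac{ks}n\Big)\mathbb EV\ \ge\ \frac{a^2}2+\frac J{20}-\frac{Cw}n-o(w^2+J).$$
We have $Ca/n\le a^2/4+C^2/n^2$ and $w^2\le3(a^2+J^2+n^{-2})$. So the right side is at least $-C'n^{-2}$ for large $n$, with $C'$ depending only on $\lambda$. Dividing by $\mathbb EV\ge\frac12$ and applying (9) proves Theorem 1(b). ∎

## 5. Proof of Theorem 2

Let $\mathcal C$ be the set of nonnegative, nondecreasing, concave functions on $(0,\infty)$. Call $\phi\in\mathcal C$ *linear* if $\phi(x)/x$ is constant.

**The exact guarantee.** Let $\bar V$ be the sample mean. Jensen's inequality gives $\bar V\le\phi(\bar X)$, so $S(\bar V)\ge\bar G(\bar X)$. By symmetry,
$$\mathbb E\,\mathrm{Rev}(\bar V)\ge\mathbb E[\phi(X)\omega(X)],\qquad\omega(x)=\mathbb E\,\bar G\Big(\frac{x+X_2+\dots+X_n}n\Big),$$
with equality for linear $\phi$.

The function $\omega$ is continuous and strictly decreasing, and $M:=M_{n,\lambda}=\mathbb E[X\omega(X)]/\mathbb EX$. So $\omega(x_0)=M$ for some $x_0>0$. For $\phi\in\mathcal C$ the ratio $\phi(x)/x$ is nonincreasing, and therefore
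$$\mathbb E[\phi(X)(\omega(X)-M)]=\mathbb E\Big[X\Big(\frac{\phi(X)}X-\frac{\phi(x_0)}{x_0}\Big)(\omega(X)-M)\Big]\ge0.\tag{17}$$
Equality holds exactly when $\phi$ is linear. So the guarantee is $M$.

**Asymptotics.** Put $Y=\bar X/\mu-1$. Then $q-M=q\,\mathbb E[1-f(1+Y)]$. Also $1-f(1+y)\asymp\min\{y^2,1\}$ for $y\ge-1$.

If $\lambda<\frac12$, then $n\mathbb EY^2=1/(1-2\lambda)$. By the central limit theorem, $nY^2$ converges in law to a variable with this same mean, so it is uniformly integrable. The expansion of $f$ at $1$ then gives $n(q-M)\to kq/(1-2\lambda)$.

If $\lambda>\frac12$ let $\delta_n=n^{1-1/\lambda}$, and if $\lambda=\frac12$ let $\delta_n=n^{-1}\log n$. The event $E=\{\max_iX_i\le n\}$ has probability $1-O(\delta_n)$. Given $E$, the $X_i$ are i.i.d. with mean $\mu-O(\delta_n)$, variance $\Theta(n\delta_n)$ and fourth moment $O(n^{4-1/\lambda})$. Hence
$$\mathbb E[Y^2\mid E]=\Theta(\delta_n),\qquad\mathbb E[Y^4\mid E]=O(\delta_n).$$
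This gives $\mathbb E\min\{Y^2,1\}=O(\delta_n)$. For the matching lower bound, apply $b\min\{Y^2,1\}\ge Y^2-Y^4/b$ on $E$, with a large constant $b\ge1$.

**The boundary.** For $\lambda\ge\frac12$, the order statistic wins for large $n$ by (1). For $\lambda<\frac12$, compare $q/(1-2\lambda)$ with $1-q$. The mean has the smaller loss constant exactly when
$$\log\frac{1-2\lambda}{2(1-\lambda)q}=1-\log2-\sum_{j\ge1}\Big(\frac{2^j-1}j-\frac1{j+1}\Big)\lambda^j$$
is positive, and the larger one when it is negative. On $(0,\frac12)$ this expression decreases strictly from $1-\log2$ to $-\infty$. Its unique zero is $\lambda_c$. ∎

## 6. Proof of Theorem 3

We mix a baseline rule with a small probability of a rule that does better on the baseline's worst case. Fu, Immorlica, Lucier and Strack [FILS] used this idea for the monopoly-revenue benchmark.

Let $\pi$ be either the sample mean or the $r$-th order statistic, where $r$ is the smallest maximiser of $L(n,r)$. Let $c$ be $M_{n,\lambda}$ or $L_{n,\lambda}$ respectively.

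**Step 1: the Pareto law is the only worst case.** We claim that there is a bounded $\omega$ such that $\pi$ earns at least $\mathbb E[\phi(X)\omega(X)]$, and
$$\mathbb E[\phi(X)(\omega(X)-c)]\ge0\quad\text{for all }\phi\in\mathcal C,\text{ with equality only for linear }\phi.\tag{18}$$
For the mean this is (17).

For the order statistic, we track equality in the single-crossing argument of [KLN]. Take $\omega=r\binom nrG^{r-1}\bar G^{n-r+1}$ and $W(x)=\int_x^\infty(\omega-c)g$. The product formula for $L$, with $L(n,0)=0$, gives
$$W(0)=\frac{n-r+1}{n+1}-c=\frac{n-r+1}{1-\lambda}\big(L(n,r)-L(n,r-1)\big)>0.$$
The function $\omega$ is unimodal and tends to $0$. So $W$ increases on a possibly empty initial interval, then decreases, and then increases to $0$. Thus $W$ is positive before some $x_0>0$ and negative after it.

Also $\int_0^\infty W=\mathbb E[X(\omega(X)-c)]=0$. With $\phi'$ the right derivative, the expectation in (18) therefore equals
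$$\phi(0+)W(0)+\int_0^\infty(\phi'(x)-\phi'(x_0))W(x)\,dx.$$
This proves (18).

**Step 2: a better rule for the Pareto law.** For $v\in(0,\infty)^n$ with average $1$, put
$$\Psi(v)=\int_0^\infty\theta^n\pi(v)R'(\theta\pi(v))\prod_ig(\theta v_i)\,d\theta.$$
This is continuous near $\mathbf 1=(1,\dots,1)$, and $\pi(\mathbf 1)=1$. A beta integral gives
$$\Psi(\mathbf 1)=\int_0^\infty\theta^n(1-\theta/\mu)g(\theta)^{n+1}d\theta=\frac{n\lambda}{n+1-\lambda}\int_0^\infty\theta^ng(\theta)^{n+1}d\theta>0.$$
Choose a continuous scale-invariant $\zeta:(0,\infty)^n\to[0,1]$ with $\zeta(\mathbf 1)=1$, supported on directions where $\Psi>0$.

Consider the revenue of $(1+\delta\zeta)\pi$ when $V=X$. In polar coordinates, its derivative at $\delta=0$ is a positive multiple of $\int\zeta\Psi>0$. For $n=1$ the integral is over a single point. Differentiation is justified because $xR'(x)$ is bounded. So some continuous rule $\pi'$ has ratio $c+2\eta$ at the Pareto law, with $\eta>0$.

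**Step 3: compactness.** We claim that there is $\eta'>0$ such that
$$T(\pi,F)\le c+\eta'\quad\Longrightarrow\quad T(\pi',F)\ge c+\eta.$$
Otherwise there are $F_i$ with $T(\pi,F_i)\to c$ and $T(\pi',F_i)<c+\eta$. Both rules are scale-equivariant, so we may normalise $\phi_i(1)=1$. Then $\phi_i(x)\le\max\{1,x\}$.

By Helly's selection theorem, a subsequence converges pointwise to some $\phi\in\mathcal C$. Dominated convergence gives equality in (18), so $\phi(x)=x$ and $\mathbb E\phi_i(X)\to\mu$. Write the revenue of $\pi'$ as $\mathbb E[\pi'\,\mathbf 1\{V_0>\pi'\}]$, with $V_0=\phi_i(X_0)$ an independent buyer. Fatou's lemma gives $\liminf T(\pi',F_i)\ge c+2\eta$ along the subsequence, a contradiction.

Now use $\pi'$ with probability $\alpha$ and $\pi$ otherwise. The guarantee is at least $\min\{c+\alpha\eta,(1-\alpha)(c+\eta')\}$, which exceeds $c$ for small $\alpha>0$. Since $L_{1,\lambda}=(1-\lambda)/(4-2\lambda)$, this proves the first two assertions.

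**Step 4: the limit $\lambda\uparrow1$.** Let $n=1$ and $\gamma=\mu^{1/3}$. Post $V_1$ with probability $1/\gamma$, and $\gamma V_1$ otherwise.

Normalise $\phi(\mu)=\mu$. By concavity, $\mathbb EV\le\mu$, and $\phi(x)\ge x$ on $[0,\mu]$. In particular $S\ge\bar G$ on $[0,\mu]$. Condition on $X_1=x$.

* If $\gamma\phi(x)\le\mu$, then $\gamma\phi(x)\in[\gamma x,\mu]$. As $R$ increases on $[0,\mu]$, the price $\gamma V_1$ earns at least $R(\gamma x)$.
* Otherwise $\phi(x)>\gamma^2$, and the price $V_1$ earns at least $\gamma^2\bar G(x)$.

Therefore
$$\mu\,Q_{1,\lambda}\ge\int_0^\infty\min\big\{(1-1/\gamma)R(\gamma x),\ \gamma\bar G(x)\big\}\,g(x)\,dx.$$
As $\lambda\uparrow1$, we have $\gamma\to\infty$ and $\gamma^{1-1/\lambda}\to1$, so $R(\gamma x)\to1$ for each $x>0$. The integrand thus tends to $(1+x)^{-2}$, and Fatou's lemma gives $\liminf\mu Q_{1,\lambda}\ge1$.

Since $Q_{1,\lambda}\le q$ and $\mu q\to1$, we conclude that $Q_{1,\lambda}/q\to1$. In contrast, $(1-\lambda)/(4-2\lambda)\sim q/2$. ∎

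## References

* [CGJ] H. Chernoff, J. L. Gastwirth, M. V. Johns. Asymptotic distribution of linear combinations of functions of order statistics with applications to estimation. *Ann. Math. Statist.* 38, 1967.
* [CR] R. Cole, S. Rao. Applications of α-strongly regular distributions to Bayesian auctions. *ACM Trans. Econ. Comput.* 5, 2017.
* [FILS] H. Fu, N. Immorlica, B. Lucier, P. Strack. Randomization beats second price as a prior-independent auction. *EC*, 2015.
* [GHZ] C. Guo, Z. Huang, X. Zhang. Settling the sample complexity of single-parameter revenue maximization. *STOC*, 2019. arXiv:1904.04962.
* [GL] R. D. Gill, B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1, 1995.
* [KLN] P. Kleer, J. van Leeuwaarden, D. Noordenbos. Personalised versus posted pricing from samples. *WINE*, 2026. arXiv:2609.28181.
* [M] P. Massart. The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* 18, 1990.
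* [SS] N. Schweizer, N. Szech. Performance bounds for optimal sales mechanisms beyond the monotone hazard rate condition. *J. Math. Econ.* 82, 2019.
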